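# Equivariant primary decomposition from socles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perling and Trautmann proved that an equivariant coherent subsheaf has an equivariant primary decomposition. We give a proof of about one page. At each associated point we take the first power of the maximal ideal that misses the socle of the stalk. The sections vanishing to that order form a primary component. The construction involves no choices, so every symmetry permutes the components. The proof treats connected and disconnected groups together and does not assume ordinary primary decomposition. We also give a short proof of their descent theorem for quotients by diagonalizable groups.

## 1. Statement and earlier work

Let $k$ be an algebraically closed field and $X$ a scheme locally of finite type over $k$. Let $G$ be an algebraic group, that is, a reduced group scheme of finite type over $k$. Suppose that $G$ acts by $\sigma:G\times X\to X$, and let $p:G\times X\to X$ be the projection. Both maps are flat, since they differ by the automorphism $(g,x)\mapsto(g,gx)$.

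An *equivariant sheaf* is a coherent sheaf $\mathcal M$ with an isomorphism $\Phi:\sigma^*\mathcal M\to p^*\mathcal M$ satisfying the cocycle condition. For $g\in G(k)$, restriction to the slice $\{g\}\times X$ gives $\Phi_g:g^*\mathcal M\to\mathcal M$. A coherent subsheaf $\mathcal N$ is *equivariant* if $\Phi(\sigma^*\mathcal N)=p^*\mathcal N$. It then inherits the cocycle condition.

The *socle* of a module $M$ over a local ring $(A,\mathfrak m)$ is $\operatorname{Soc}M=\{s\in M:\mathfrak ms=0\}$. The set of associated points of a quasi-coherent sheaf $\mathcal F$ is
$$\operatorname{Ass}\mathcal F=\{x\in X:\operatorname{Soc}\mathcal F_x\ne0\}.$$
The closures of these points are the associated components of $\mathcal F$.

**Theorem A.** *Let $\mathcal N$ be an equivariant subsheaf of an equivariant sheaf $\mathcal M$.*

1. *The associated components of $\mathcal M/\mathcal N$ form a locally finite family. The group $G(k)$ permutes $\operatorname{Ass}(\mathcal M/\mathcal N)$ with finite orbits. If $G$ is connected, every orbit is a single point and every associated component is $G$-invariant.*
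2. *For each orbit $\Omega\subset\operatorname{Ass}(\mathcal M/\mathcal N)$ there is an equivariant coherent subsheaf $\mathcal Q_\Omega\subset\mathcal M$ such that*
$$\operatorname{Ass}(\mathcal M/\mathcal Q_\Omega)=\Omega,\qquad \mathcal N=\bigcap_\Omega\mathcal Q_\Omega,$$
*and the intersection is locally finite.*

We call a family as in (2) an *equivariant primary decomposition*. For linear $G$ in characteristic zero, Theorem A is Theorems 3.11 and 3.18 of Perling and Trautmann [PT]. Their associated $G$-components are the closures $\overline\Omega$. Their descent theorem [PT, 6.9] is proved in Section 3.

### Earlier proofs

Perling and Trautmann first establish equivariance of depth strata and local cohomology sheaves. The Artin–Rees lemma and an induction on dimension then produce equivariant subsheaves with a single associated component. Zorn's lemma gives the decomposition for connected groups, and a further argument handles disconnected groups.

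Hashimoto and Miyazaki [HM] work with flat group schemes, which is more general than our setting, but with noetherian $X$. They recover both theorems for quasi-compact $X$. They globalize ordinary primary decomposition, study the largest equivariant subsheaf of a given subsheaf, develop a theory of $G$-primary subsheaves, and compare $G$-primary with primary.

Reduced to the present setting, this is the shortest earlier route I know: take an ordinary primary decomposition and replace each component by the intersection of its translates. One needs the ordinary theorem first. One must then show that these infinite intersections are coherent and have the right associated points.

### What is new

The contribution is a proof in which the decomposition never has to be corrected. Put $\mathcal F=\mathcal M/\mathcal N$. The component at an associated point $x$ consists of the sections whose germ lies in $\mathfrak m_x^{n(x)}\mathcal F_x$, where
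$$n(x)=\min\{n\ge0:\ \operatorname{Soc}\mathcal F_x\cap\mathfrak m_x^n\mathcal F_x=0\}.\tag{1}$$
Lemma 1 and Step 1 below prove the ordinary theorem directly from this formula. Invariance is then visible from the formula itself.

The proof uses no local cohomology, Artin–Rees lemma, induction on dimension or Zorn argument. It also needs no prior decomposition, largest equivariant subsheaves or auxiliary notion of $G$-primary. Every intersection of sheaves in it is locally finite. It requires neither characteristic zero, linearity of $G$, nor quasi-compactness of $X$.

The ingredients are classical. For ideals, primary components obtained from $I+\mathfrak p^n$ with least exponent are Ortiz's canonical components [Or]; see [Oj, §1], and compare [ES, Lemma 7.2]. Those are obtained from decompositions already known to exist, whereas (1) reads the exponent from a single stalk. Spreading out a component by direct image from a local ring is standard; see [HM, §3]. Lemma 1 is a case of Krull's intersection theorem, which we prove by Noether's argument that irreducible ideals are primary [N]. Lemma 2 is the usual pointwise test for equivariance, also found in [PT, 1.2 and 1.4], and we prove it in full.

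### Facts assumed

Over a noetherian ring, we use these first properties of associated primes [M, Theorems 6.1–6.5]:

* A nonzero module has an associated prime, and $\operatorname{Ass}$ commutes with localization.
* A finitely generated module has finitely many associated primes. They include the minimal primes of its support.
* An associated prime of a submodule of $\bigoplus M_i$ is associated to some $M_i$.

We also use that the direct image of a quasi-coherent sheaf from a noetherian scheme is quasi-coherent [H, II.5.8].

## 2. Proof of Theorem A

**Lemma 1.** *Let $M$ be a finitely generated module over a noetherian local ring $(A,\mathfrak m)$. Then $\operatorname{Soc}M\cap\mathfrak m^nM=0$ for some $n$.*

*Proof.* By the ascending chain condition, choose a submodule $L$ maximal with $L\cap\operatorname{Soc}M=0$. Every nonzero submodule of $\overline M=M/L$ then contains a nonzero element killed by $\mathfrak m$. Given $a\in\mathfrak m$, choose $r$ with $\ker a^r=\ker a^{r+1}$ on $\overline M$. Then $a$ is injective on $a^r\overline M$, so $a^r\overline M=0$. Since $\mathfrak m$ is finitely generated, $\mathfrak m^nM\subset L$ for some $n$. ∎

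**Lemma 2.** *Let $\mathcal Q$ be a coherent subsheaf of an equivariant sheaf $\mathcal F$. If $\Phi_g(g^*\mathcal Q)=\mathcal Q$ for all $g\in G(k)$, then $\mathcal Q$ is equivariant.*

*Proof.* On a product of affine opens, write a section of $p^*(\mathcal F/\mathcal Q)$ as $\sum f_i\otimes e_i$, with the $e_i$ linearly independent over $k$. If it vanishes on all slices, the functions $f_i$ vanish at all $k$-points. They are therefore zero, because $G$ is reduced.

The map $\sigma^*\mathcal Q\to p^*(\mathcal F/\mathcal Q)$ induced by $\Phi$ vanishes on all slices, so it is zero. Thus $\Phi$ maps $\sigma^*\mathcal Q$ into $p^*\mathcal Q$. This map is surjective on every slice, and the slices contain all closed points. By Nakayama's lemma it is surjective. ∎

*Proof of Theorem A.* It suffices to decompose $0$ in the equivariant sheaf $\mathcal F=\mathcal M/\mathcal N$ and take preimages in $\mathcal M$.

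An affine open set contains finitely many associated points, and it meets $\overline{\{x\}}$ only if it contains $x$. Hence the associated components form a locally finite family.

**Step 1: the decomposition.** For $x\in\operatorname{Ass}\mathcal F$, the integer $n(x)$ in (1) exists by Lemma 1. Put
$$J_x=\mathcal F_x/\mathfrak m_x^{n(x)}\mathcal F_x.$$
Let $\mathcal J^x$ be the sheaf with value $J_x$ on open sets containing $x$, and $0$ on all others. It is a direct image from the one-point scheme $\operatorname{Spec}(\mathcal O_{X,x}/\mathfrak m_x^{n(x)})$, so it is quasi-coherent.

In any affine neighbourhood of $x$, let $\mathfrak p$ be the prime of $x$. Elements of $\mathfrak p$ act nilpotently on $J_x$, and all other elements act invertibly. Hence $\operatorname{Ass}\mathcal J^x\subset\{x\}$.

For any subset $\Omega\subset\operatorname{Ass}\mathcal F$, define
$$\mathcal Q_\Omega=\ker\Big(\mathcal F\longrightarrow\bigoplus_{x\in\Omega}\mathcal J^x\Big).\tag{2}$$
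The sum is finite on each affine open, so $\mathcal Q_\Omega$ is coherent. By (1),
$$\operatorname{Soc}\mathcal F_x\cap(\mathcal Q_\Omega)_x=0\qquad(x\in\Omega).\tag{3}$$
Formula (2) gives $\operatorname{Ass}(\mathcal F/\mathcal Q_\Omega)\subset\Omega$. Equality holds because, by (3), the nonzero module $\operatorname{Soc}\mathcal F_x$ embeds in $(\mathcal F/\mathcal Q_\Omega)_x$ for each $x\in\Omega$.

Now let $\Omega$ run through any partition of $\operatorname{Ass}\mathcal F$. The intersection $\bigcap\mathcal Q_\Omega$ is locally finite and equals $\mathcal Q_{\operatorname{Ass}\mathcal F}$. By (3), this subsheaf of $\mathcal F$ has no associated point. It is therefore zero.

**Step 2: equivariance.** For $g\in G(k)$, the map $\Phi_g$ identifies $\mathcal F_{gx}$ with $\mathcal F_x$, compatibly with the isomorphism of local rings. Thus $g$ permutes $\operatorname{Ass}\mathcal F$, and $n(gx)=n(x)$. By (2),
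$$\Phi_g(g^*\mathcal Q_{g\Omega})=\mathcal Q_\Omega.$$
If $\Omega$ is an orbit, Lemma 2 shows that $\mathcal Q_\Omega$ is equivariant. The partition into orbits now gives assertion 2.

**Step 3: the orbits.** Let $Y$ be an associated component and $G^0$ the identity component of $G$. The set
$$C=\bigcup_{g\in G^0(k)}gY$$
is a union of associated components, so it is closed by local finiteness. The $k$-points are dense in $G^0\times Y$, so $C=\sigma(G^0\times Y)$. In particular $C$ is irreducible. Its generic point lies in some $gY$. Then $C=gY$, and so $Y=g^{-1}C=C$.

Thus $Y$ is $G^0$-invariant and $G^0(k)$ fixes its generic point. Every orbit has at most $[G:G^0]$ elements, which proves assertion 1. ∎

**Example.** Take the ideal $(u^2,uv)\subset k[u,v]$, and let the additive group act by $u\mapsto u$, $v\mapsto v+cu$. The decomposition $(u)\cap(u^2,v)$ is not equivariant. The socle of the quotient at the origin is spanned by $u$, so $n=2$ there. The construction gives the equivariant decomposition $(u)\cap(u,v)^2$.

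## 3. Descent to a quotient

As in [PT, §6], assume now that $k$ has characteristic zero and that $G$ is linear. Let $G$ act on a scheme $W$ of finite type, and let $H\subset G$ be a closed normal diagonalizable subgroup. Let $\pi:W\to X$ be a good quotient by $H$, and assume that $X$ is covered by $G$-invariant affine opens. For an equivariant sheaf $\mathcal P$ on $W$, put
$$\widetilde{\mathcal P}=(\pi_*\mathcal P)^H.$$

**Theorem B.** *Let $\mathcal N=\bigcap_\Omega\mathcal Q_\Omega$ be any equivariant primary decomposition in an equivariant sheaf $\mathcal M$ on $W$.*

1. *The sheaves $\widetilde{\mathcal Q}_\Omega$ are $G/H$-equivariant coherent subsheaves of $\widetilde{\mathcal M}$ with intersection $\widetilde{\mathcal N}$. For each $\Omega$, either $\widetilde{\mathcal Q}_\Omega=\widetilde{\mathcal M}$ or $\operatorname{Ass}(\widetilde{\mathcal M}/\widetilde{\mathcal Q}_\Omega)=\pi(\Omega)$.*
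2. *If $H$ acts freely, the second alternative always holds, and $\Omega\mapsto\pi(\Omega)$ is a bijection onto the set of orbits in $\operatorname{Ass}(\widetilde{\mathcal M}/\widetilde{\mathcal N})$. Thus $\widetilde{\mathcal N}=\bigcap\widetilde{\mathcal Q}_\Omega$ is a $G/H$-equivariant primary decomposition.*

In [PT, Theorem 6.9], $W$ is an invariant open subset of an affine variety $\operatorname{Spec}S$, and one starts with a decomposition of $S$-modules. Restriction to $W$ discards exactly the components supported on the zero set of the irrelevant ideal. So assertion 2 contains that theorem. Assertion 1 adds that, even without freeness, every component that remains proper is still primary for a single orbit.

*Proof.* Over an invariant affine open, $\pi$ has the form $\operatorname{Spec}R\to\operatorname{Spec}R_0$, where $R$ is graded by the character group $\Lambda$ of $H$. The sheaf $\mathcal P$ corresponds to a finitely generated graded module $P$, and $\widetilde{\mathcal P}$ corresponds to $P_0$. This functor is exact and preserves intersections. The $R_0$-module $P_0$ is noetherian, because $L=(RL)_0$ for every submodule $L\subset P_0$.

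Since $H$ is normal, the rational action of $G$ on $P$ induces one of $G/H$ on $P_0=P^H$, functorially in $P$. On overlaps, the resulting linearizations agree on every slice, and hence agree, as in the proof of Lemma 2. This proves the first sentence of assertion 1.

Next we show that
$$\operatorname{Ass}_{R_0}P=\{\mathfrak p\cap R_0:\mathfrak p\in\operatorname{Ass}_RP\}.\tag{4}$$
The inclusion $\supset$ follows by contracting annihilators. Conversely, suppose that $\mathfrak q=\operatorname{ann}_{R_0}(s)$ is prime. The minimal primes $\mathfrak p_1,\dots,\mathfrak p_r$ over $\operatorname{ann}_R(s)$ are associated to $Rs\subset P$. Taking radicals gives $\mathfrak q=\bigcap(\mathfrak p_i\cap R_0)$, so $\mathfrak q=\mathfrak p_i\cap R_0$ for some $i$.

Since $P_0\subset P$, formula (4) gives
$$\operatorname{Ass}\widetilde{\mathcal P}\subset\pi(\operatorname{Ass}\mathcal P).\tag{5}$$
For $\mathcal P=\mathcal M/\mathcal Q_\Omega$, the left side is a $G(k)$-stable subset of the orbit $\pi(\Omega)$. It is therefore empty or the whole orbit. This proves assertion 1.

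Now suppose that $H$ acts freely. We prove the standard fact (compare [PT, 6.8]) that
$$R_\chi R_{-\chi}=R_0\qquad(\chi\in\Lambda).\tag{6}$$
Let $\mathfrak n$ be a maximal ideal of $R_0$. Choose $J$ maximal among the proper homogeneous ideals containing $\mathfrak nR$. Every nonzero homogeneous element of $R/J$ is a unit, so the degrees occurring in $R/J$ form a subgroup $\Lambda'\subset\Lambda$.

The subgroup $\operatorname{Hom}(\Lambda/\Lambda',k^*)$ of $H(k)$ acts trivially on the nonempty closed subscheme $\operatorname{Spec}(R/J)$. Freeness forces $\Lambda'=\Lambda$. Thus $ab\equiv1\pmod J$ for some $a\in R_\chi$ and $b\in R_{-\chi}$, so the ideal $R_\chi R_{-\chi}$ is not contained in $\mathfrak n$. This proves (6).

Write $1=\sum_{i=1}^r a_ib_i$ with $a_i\in R_\chi$ and $b_i\in R_{-\chi}$. For $s\in P_\chi$ we have $s=\sum a_i(b_is)$. Hence $P=RP_0$, and $s\mapsto(b_is)_i$ embeds $P_\chi$ in $P_0^{\,r}$. It follows that $\operatorname{Ass}_{R_0}P=\operatorname{Ass}_{R_0}P_0$, so (5) is an equality. Applying this to $\mathcal M/\mathcal Q_\Omega$ and to $\mathcal M/\mathcal N$ gives all of assertion 2 except injectivity.

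For injectivity, work over an invariant affine open containing $\pi(\Omega)$. The ideal $I=\bigcap_{\mathfrak p\in\Omega}\mathfrak p$ is $H$-stable, hence homogeneous. Therefore
$$I=RI_0=R\cdot\bigcap_{\mathfrak q\in\pi(\Omega)}\mathfrak q.$$
The finitely many primes in $\Omega$ have equal dimension, so they are exactly the minimal primes of $I$. Thus $\pi(\Omega)$ determines $\Omega$. ∎

## References

[ES] D. Eisenbud and B. Sturmfels, *Binomial ideals*, Duke Math. J. 84 (1996), 1–45. Numbering as in arXiv:alg-geom/9401001.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[HM] M. Hashimoto and M. Miyazaki, *G-prime and G-primary G-ideals on G-schemes*, arXiv:0906.1441.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[N] E. Noether, *Idealtheorie in Ringbereichen*, Math. Ann. 83 (1921), 24–66.

[Oj] I. Ojeda, *Binomial canonical decompositions of binomial ideals*, arXiv:1003.1701.

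[Or] V. Ortiz, *Sur une certaine décomposition canonique d'un idéal en intersection d'idéaux primaires dans un anneau noethérien commutatif*, C. R. Acad. Sci. Paris 248 (1959), 3385–3387.

[PT] M. Perling and G. Trautmann, *Equivariant primary decomposition and toric sheaves*, arXiv:0802.0257. Numbering as in the arXiv version.
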